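\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\chilin}{\chi_{\mathrm{lin}}}
\newcommand{\chicen}{\chi_{\mathrm{cen}}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}

\title{Polynomial Treedepth Bounds in Linear Colorings\\ Without Grid Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a graph is \emph{linear} if every path has a color that occurs on it exactly once.
Kun, O'Brien, Pilipczuk, and Sullivan proved that a graph with a linear coloring of size $k$ has treedepth at most $k^{190}$ times a polylogarithmic factor.
Their proof and its later refinements depend on the polynomial grid minor theorem.
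We give a short proof that needs only Menger's theorem and elementary facts about blocks.
It also gives a stronger bound: the treedepth is $O(k^4)$.
\end{abstract}

\section{Introduction}

Many algorithms for sparse graphs begin by coloring the input so that any few color classes induce a subgraph of small \emph{treedepth}~\cite{sparsity}.
The usual certificate of small treedepth is a \emph{centered coloring}, in which every connected subgraph has a vertex of unique color.
In order to save colors, Kun, O'Brien, Pilipczuk, and Sullivan~\cite{kops} proposed to require this of paths only.
The resulting \emph{linear colorings} had also been studied by Cheilaris and T\'oth~\cite{ct}, who called them conflict-free colorings with respect to paths.
How useful the relaxation is depends on how large the treedepth of a graph can be when it has a linear coloring with $k$ colors.

The main theorem of~\cite{kops} bounds this treedepth by $k^{190}p(\log k)$ for a polynomial $p$.
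Its proof combines the excluded-minor approximation of treedepth by Kawarabayashi and Rossman~\cite{kr}, the grid minor theorem of Chuzhoy~\cite{chuzhoy}, and lower bounds on linear colorings of trees and pseudogrids.
Czerwi\'nski, Nadara, and Pilipczuk~\cite{cnp} lowered the exponent to $19$, using the grid theorem of Chuzhoy and Tan~\cite{chuzhoytan}.
Bose, Dujmovi\'c, Houdrouge, Javarsineh, and Morin~\cite{bose} then reached $10$ by a tight analysis of pseudogrids.
Substituting the grid theorem from a recent preprint of Hajiaghayi~\cite{hajiaghayi} into their argument would give $7$.
Better bounds are known in special classes~\cite{hkmr}, while Hodor and Micek~\cite{hm} showed that the treedepth can be $\Omega(k^2/\log k)$.
Every polynomial bound for general graphs that we know of passes through a polynomial grid minor theorem, and that theorem accounts for most of the difficulty.

In this paper we show that no grid is needed, and we obtain the bound $25000k^4$ (Theorem~\ref{thm:main}).
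The proof rests on three facts about a connected graph with a linear coloring of size $k$.
\begin{enumerate}
\item Its subcubic trees have at most $4^k$ vertices.
\item Its subcubic trees of nearly maximum size pairwise intersect.
\item Any family of pairwise intersecting connected subgraphs can be hit with $O(k^3)$ vertices.
\end{enumerate}
Deleting such a hitting set shrinks the largest subcubic tree by a constant factor, so $O(k)$ rounds of deletions exhaust the graph.
The first two facts take a paragraph each.
For the third, we reroute a single cycle until it contains every color twice.
A rerouting step cuts the cycle into two, one of which passes through the next vertex we want, and then joins the two again somewhere else.

Several ingredients have predecessors.
The plan of discarding rare colors and then collecting two vertices of every other color is the one used for pseudogrids in~\cite{kops,bose}.
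The second fact is a variant of an argument in~\cite[Section~4]{cnp}, where trees of maximum treedepth play the role of our large subcubic trees.
Other borrowed ideas are credited where they appear.
The main new ingredient is Lemma~\ref{lem:reroute}, which does the routing for which a grid was previously used.

\section{Definitions and Background}

This section fixes notation and states the textbook facts that we use; see~\cite{diestel}.

\subsection{Graph Terminology}

Graphs are finite and simple, and ``disjoint'' means vertex-disjoint.
We often identify a subgraph with its vertex set.
A tree is \emph{subcubic} if its maximum degree is at most three, and a tree \emph{in} $G$ is a subgraph of $G$, not necessarily induced.
To \emph{excise} a subpath is to delete its edges and its inner vertices.

Let $S$ and $T$ be vertex sets.
An \emph{$S$--$T$ path} meets $S$ exactly in its first vertex and $T$ exactly in its last.
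An \emph{ear} of $S$ is a path with two distinct ends in $S$ and no inner vertex in $S$.

\begin{proposition}[Menger]\label{prop:menger}
Let $S$ and $T$ be vertex sets in a graph.
\begin{enumerate}
\item For every integer $t\ge 0$, either there are $t+1$ disjoint $S$--$T$ paths, or some set of at most $t$ vertices meets all $S$--$T$ paths.
\item Suppose that $S\neq\emptyset$, that $v\notin S$, and that for every vertex $z\ne v$ some path from $v$ to $S$ avoids $z$. Then $v$ lies on an ear of $S$.
\end{enumerate}
\end{proposition}

A \emph{block} is a maximal connected subgraph without a cutvertex.
A path with both ends in a block lies entirely in that block.

\subsection{Centered and Linear Colorings}

Given a vertex coloring of $G$, a \emph{center} of a subgraph $H$ is a vertex of $H$ whose color occurs nowhere else in $H$.

\begin{definition}
A coloring is \emph{centered} if every connected subgraph has a center, and \emph{linear} if every path has a center.
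The least numbers of colors in such colorings of $G$ are $\chicen(G)$ and $\chilin(G)$, respectively.
\end{definition}

The number $\chicen(G)$ equals the treedepth of $G$~\cite{sparsity}, and we work with $\chicen$ throughout.
A linear coloring of $G$ restricts to a linear coloring of each subgraph.

\subsection{Brambles}

\begin{definition}
A \emph{bramble} in $G$ is a family $\B$ of nonempty vertex sets such that $G[B\cup B']$ is connected for all $B,B'\in\B$, including when $B=B'$.
A \emph{hitting set} of $\B$ is a vertex set that meets every member.
The \emph{order} $\ord(\B)$ is the minimum size of a hitting set.
\end{definition}

In particular, pairwise intersecting connected subgraphs form a bramble.

\begin{proposition}\label{prop:helly}
For every bramble in a connected graph, some block meets all its members.
\end{proposition}

This is the Helly property of subtrees.
For each member, the blocks it meets and the cutvertices it contains form a subtree of the block--cutvertex tree.
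These subtrees pairwise intersect, so they share a node.
If that node is a cutvertex, any block containing it will do.

\section{Treedepth Upper Bounds on General Graphs}

Our goal is the following bound.
It contains the main theorem of~\cite{kops}, with a constant in place of the polynomial $p$.

\begin{theorem}\label{thm:main}
Every graph $G$ satisfies $\chicen(G)\le 25000\,\chilin(G)^4$.
\end{theorem}

We derive it from two statements that are proved in Sections~\ref{sec:trees} and~\ref{sec:brambles}.

\begin{theorem}\label{thm:trees}
A subcubic tree $T$ with $\chilin(T)\le k$ has at most $4^k$ vertices.
\end{theorem}

\begin{theorem}\label{thm:bramble}
If $\chilin(G)\le k$, then every bramble in $G$ has order at most $5000k^3$.
\end{theorem}

The link between them is the next observation.
Let $n(H)$ denote the maximum number of vertices of a subcubic tree in $H$.

\begin{lemma}\label{lem:intersect}
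In a connected graph $H$, any two subcubic trees with more than $\frac34 n(H)$ vertices each intersect.
\end{lemma}
\begin{proof}
Suppose that two such trees $T_1,T_2$ are disjoint, and take a $T_1$--$T_2$ path with ends $x_1\in T_1$ and $x_2\in T_2$.
If $x_i$ has degree three in $T_i$, delete from $T_i$ the smallest component of $T_i-x_i$.
Each tree keeps more than two thirds of its vertices, hence more than $\frac12 n(H)$.
Together with the path, they now form a subcubic tree with more than $n(H)$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\chilin(G)\ge1$.
By Lemma~\ref{lem:intersect} and Theorem~\ref{thm:bramble}, every connected subgraph $H$ of $G$ has a set $X_H$ of at most $5000k^3$ vertices that meets all its subcubic trees with more than $\frac34n(H)$ vertices.
Thus $n(H-X_H)\le\frac34 n(H)$.

We color $G$ in rounds, using a new palette of $5000k^3$ colors in each round.
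In a round, for every component $H$ of the uncolored part of $G$, we give the vertices of $X_H$ distinct colors from the current palette.
Theorem~\ref{thm:trees} gives $n(G)\le 4^k$, and $(3/4)^{5k}\,4^k=(243/256)^k<1$.
Hence every vertex is colored after $5k$ rounds, and at most $25000k^4$ colors are used.

Let $F$ be a connected subgraph of $G$, and consider the first round in which a vertex of $F$ is colored.
When that round starts, $F$ lies within one uncolored component.
So every vertex of $F$ colored in that round is a center of $F$.
\end{proof}

\section{Upper Bounds on Subcubic Trees}\label{sec:trees}

A sharper form of Theorem~\ref{thm:trees} can be read off from the potential function used for trees in~\cite{kops}.
For our purpose it is enough to encode each vertex by $2k$ bits.
Half of them record parities of colors, a device familiar from odd colorings~\cite{ckp}.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
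Fix a linear coloring of $T$ with colors $1,\dots,k$.
Root $T$ at a vertex of degree at most one, so that every vertex has at most two children.
Label the non-root vertices with $0$ and $1$ so that siblings have different labels.
For a vertex $x$, let $R_x$ be the path from the root to $x$.
For each color $c$ define two bits:
\begin{itemize}
\item $a_c(x)$ is the parity of the number of vertices of color $c$ on $R_x$;
\item $b_c(x)$ is the label of the successor on $R_x$ of the last vertex of color $c$ on $R_x-x$, or $0$ if there is no such vertex.
\end{itemize}

Suppose that distinct vertices $x,y$ agree in all $2k$ bits.
Then every color occurs an even number of times in the symmetric difference $W=V(R_x)\mathbin{\triangle}V(R_y)$.
If one of $x,y$ is an ancestor of the other, then $W$ induces a path without a center, which is impossible.
Otherwise the path from $x$ to $y$ consists of $W$ and the lowest common ancestor $w$, and its center can only be $w$.
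So the color $c$ of $w$ does not occur in $W$.
Then $b_c(x)$ and $b_c(y)$ are the labels of the two children of $w$, and they differ, a contradiction.
\end{proof}

\section{Upper Bounds on Brambles}\label{sec:brambles}

It remains to prove Theorem~\ref{thm:bramble}.
Fix a graph $G$ and a nonempty bramble $\B$ in $G$.
For $Z\subseteq V(G)$, all members of $\B$ that avoid $Z$ lie in a single component of $G-Z$.
We call this component $\beta(Z)$, and put $\beta(Z)=\emptyset$ if $Z$ is a hitting set.
Note that $Z\subseteq Z'$ implies $\beta(Z')\subseteq\beta(Z)$.

\begin{definition}
The \emph{rank} $r(S)$ of a set $S\subseteq V(G)$ is the minimum size of a set $Z\subseteq V(G)$ with $\beta(Z)\cap S=\emptyset$.
\end{definition}

Here $\beta$ is the haven of Seymour and Thomas~\cite{st}, and $r$ is the analogue of rank in a tangle~\cite{gm10}.
We need only the following properties.
\begin{enumerate}
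\item[(R1)] The rank is monotone, $r(S)\le\min\{|S|,\ord(\B)\}$, and $r(S\cup T)\le r(S)+r(T)$.
\item[(R2)] If $r(S)>t$ and $r(T)>t$ for an integer $t\geq 0$, then $G$ has $t+1$ disjoint $S$--$T$ paths.
\end{enumerate}
Property (R1) is immediate from the definition and the inclusion above.
For (R2), observe that whenever $|Z|\le t$ the connected graph $\beta(Z)$ meets both $S$ and $T$, and apply Proposition~\ref{prop:menger}.

\subsection{Paths and Blocks}

We start from a path of large rank.
The following lemma is standard, as is the idea of cutting such a path into pieces~\cite{bbr,rw}.

\begin{lemma}\label{lem:path}
Some path $P$ in $G$ has $r(P)\ge\ord(\B)$.
\end{lemma}
\begin{proof}
Choose a longest path $P$ with the property that some $B\in\B$ meets $P$ exactly in one end $u$ of $P$.
A single vertex of any member has this property.
If some $B'\in\B$ were disjoint from $P$, we could append a $\{u\}$--$B'$ path in $G[B\cup B']$ and obtain a longer path with the same property.
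So $P$ meets every member.
Consequently $\beta(Z)$ avoids $P$ only if $Z$ is a hitting set.
\end{proof}

The next lemma will supply vertices of every color.

\begin{lemma}\label{lem:block}
Let $S,Z\subseteq V(G)$ with $r(S)\ge|Z|+2$.
Then $\beta(Z)$ has a block $D$ such that
\begin{enumerate}
\item $D$ has a bramble of order at least $\ord(\B)-|Z|$, and
\item every vertex of $D$ lies in $S$ or on an ear of $S$ contained in $\beta(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:helly}, some block $D$ of $\beta(Z)$ meets all members of $\B$ that avoid $Z$.
Their intersections with $D$ form a bramble in $D$, because a path of $\beta(Z)$ with both ends in $D$ stays in $D$.
Adding $Z$ to a hitting set of this bramble gives a hitting set of $\B$, which proves the first assertion.

Let $v\in D\setminus S$ and let $z\ne v$ be any vertex.
Since $r(S)\ge |Z|+2$, the graph $\beta(Z\cup\{z\})$ meets $S$.
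In particular it is nonempty, so it contains a member of $\B$, and that member meets $D-z$.
As $D-z$ is connected, $v\in\beta(Z\cup\{z\})$.
Thus $\beta(Z)$ contains a path from $v$ to $S$ that avoids $z$.
The second assertion now follows from Proposition~\ref{prop:menger}, applied in $\beta(Z)$.
\end{proof}

\subsection{Rerouting a Cycle}

It is convenient to treat a path as a cycle by imagining an edge between its ends.

\begin{definition}
A \emph{ring} is a cycle on vertices of $G$ in which all edges, except possibly one, belong to $G$.
A \emph{marked ring} is a pair $(C,M)$, where $C$ is a ring and $M\subseteq V(C)$.
The vertices in $M$ are its \emph{marks}, and the components of $C-M$ are its \emph{segments}.
\end{definition}

The vertex set of a ring is the vertex set of a path of $G$.
Ranks, ears, and connecting paths always refer to $G$ itself, so the operations below never introduce a second imaginary edge.

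We now show that, once a small set $Z$ is deleted, any vertex on an ear in $\beta(Z)$ can be added to the ring without losing a mark.
The pigeonhole step at the end is modeled on Dirac's proof of his theorem on cycles through prescribed vertices~\cite{dirac}.
The exchange as a whole (Figure~\ref{fig:exchange}) resembles the double-bridge move for traveling salesman tours~\cite{mof}.

\begin{lemma}\label{lem:reroute}
Let $(C,M)$ be a marked ring with $m=|M|\ge2$.
There is a set $Z\subseteq V(G)$ with $|Z|\le 5m^2-2$ and $\beta(Z)\cap M=\emptyset$ that has the following property.
If $v\in\beta(Z)$ lies on $C$ or on an ear of $C$ contained in $\beta(Z)$, then there is a marked ring $(C',M\cup\{v\})$ whose segments include all but at most four segments of $(C,M)$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
  \useasboundingbox (-3,-2.7) rectangle (3,2.7);
  \foreach \a in {15,105,195,285}
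    \draw[very thick] (\a:1.5) arc[start angle=\a, delta angle=60, radius=1.5];
  \foreach \a in {-15,75,165,255}
    \draw[densely dotted] (\a:1.5) arc[start angle=\a, delta angle=30, radius=1.5];
  \draw[very thick] (105:1.5) -- (255:1.5);
  \draw[very thick] (75:1.5) -- (285:1.5);
  \draw[very thick] (165:1.5) .. controls (-3.6,2.9) and (3.6,2.9) .. (15:1.5);
  \draw[very thick] (195:1.5) .. controls (-3.6,-2.9) and (3.6,-2.9) .. (-15:1.5);
  \foreach \a in {45,135,225,315} \fill (\a:1.5) circle (2.8pt);
  \draw[thick,fill=white] (-0.388,0) circle (2.8pt);
  \node at (-0.68,0) {$v$};
  \node at (-0.68,0.65) {$A'$};
  \node at (0.72,0.65) {$A_3$};
  \node at (0,1.78) {$I$};
  \node at (0,-1.78) {$J$};
  \node at (0,2.52) {$R$};
  \node at (0,-2.54) {$R'$};
\end{tikzpicture}
\caption{The exchange in Lemma~\ref{lem:reroute}. Black dots are marks, and dotted subpaths are excised. The ears $A'$ and $A_3$ split the ring into a left and a right cycle, which are then merged along $R$ and $R'$.}
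\label{fig:exchange}
\end{figure}

\begin{proof}
\textbf{Choosing $Z$.}
Call a subpath $Q$ of $C$ \emph{thin} if $r(Q)\le 2m\,|Q\cap M|$, and let $U$ be the set of vertices that lie on thin subpaths.
A single mark is a thin subpath, so $M\subseteq U$.
Among three subpaths of $C$ through a common vertex, one is covered by the other two: keep one that reaches farthest from that vertex in each direction.
Hence an inclusion-minimal cover of $U$ by thin subpaths covers each mark at most twice, and (R1) gives $r(U)\le 4m^2$.
Choose $Z_0$ with $|Z_0|\le4m^2$ and $\beta(Z_0)\cap U=\emptyset$.

Call an ear of $C$ \emph{admissible} if it is contained in $\beta(Z_0)$.
For distinct segments $I$ and $J$, the admissible ears from $I$ to $J$ are exactly the $I$--$J$ paths in the graph obtained from $\beta(Z_0)$ by deleting the vertices of $C$ outside $I\cup J$.
If there are no three disjoint ones, then by Proposition~\ref{prop:menger} we can choose at most two vertices that meet them all.
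Let $Z$ consist of $Z_0$ and the vertices chosen for all such pairs $\{I,J\}$.
There are at most $m$ segments, so
\[
|Z|\le 4m^2+m(m-1)\le 5m^2-2 .
\]
Also $\beta(Z)\subseteq\beta(Z_0)$ avoids $M$.

\medskip\noindent\textbf{Finding two ears.}
Let $v$ be as in the statement.
If $v$ lies on $C$, we take $C'=C$, and only the segment containing $v$ changes.
Otherwise $v$ is an inner vertex of an ear $A\subseteq\beta(Z)$, whose ends lie in segments $I$ and $J$.
If $I=J$, we replace the subpath of $I$ between these ends by $A$, and again only one segment changes.

So assume $I\ne J$.
The ear $A$ is admissible and avoids $Z$.
By the choice of $Z$, there are therefore three disjoint admissible ears $A_1,A_2,A_3$ from $I$ to $J$.
We claim that there are two disjoint admissible ears from $I$ to $J$, one of which contains $v$.
This is clear if $v$ lies on some $A_i$.
Otherwise walk from $v$ along $A$, toward $I$ and toward $J$, until first reaching $C\cup A_1\cup A_2\cup A_3$, at vertices $x$ and $y$ respectively.
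The subpath $L$ of $A$ from $x$ to $y$ meets at most two of the $A_i$, so we may assume that it avoids $A_3$.
If $x$ and $y$ are inner vertices of the same $A_i$, replace the part of $A_i$ between them by $L$.
If not, extend $L$ as follows: unless $x\in I$, continue from $x$ to $I$ along the ear $A_i$ containing $x$, and unless $y\in J$, continue from $y$ to $J$ along the ear $A_j$ containing $y$.
In both cases we obtain an admissible ear from $I$ to $J$ that contains $v$ and avoids $A_3$.
This proves the claim.
Call the two ears $A'$ and $A_3$, where $v\in A'$.

\medskip\noindent\textbf{Splitting.}
Excise from $C$ the subpath of $I$ between the ends of $A'$ and $A_3$, and do the same in $J$.
What remains of $C$ is two disjoint paths $Q_1,Q_2$, each with one end in $I$ and one in $J$.
The numbers $m_i=|Q_i\cap M|$ are therefore positive and sum to $m$; say $m_1\le m_2$.
The ends of $Q_1$ and $Q_2$ lie in $\beta(Z_0)$, hence outside $U$.
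So neither path is thin, and
\begin{equation}\label{eq:rank}
r(Q_1)>2mm_1 \qquad\text{and}\qquad r(Q_2)>2mm_2\ge 2mm_1 .
\end{equation}
The graph $Q_1\cup Q_2\cup A'\cup A_3$ is $2$-regular, contains $M'=M\cup\{v\}$, and retains every segment other than $I$ and $J$.
If it is a single cycle, we take it as $C'$.
Otherwise it consists of two disjoint cycles $C_1\supseteq Q_1$ and $C_2\supseteq Q_2$.

\medskip\noindent\textbf{Merging.}
Orient $C_1$ and $C_2$, and partition their vertices into \emph{pieces}: a piece is a subpath that starts at a vertex of $M'$ and stops just before the next one.
The cycle $C_1$ has at most $m_1+1\le 2m_1$ pieces, and $C_2$ has at most $m_2+1\le m$ pieces.
By~\eqref{eq:rank} and (R2), there are more than $2mm_1$ disjoint $C_1$--$C_2$ paths.
Two of them, $R$ and $R'$, must start in the same piece of $C_1$ and end in the same piece of $C_2$.
In each of these two pieces, excise the subpath between the ends of $R$ and $R'$.
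This deletes no vertex of $M'$, since only the first vertex of a piece belongs to $M'$.
Adding $R$ and $R'$ now produces a single ring $C'$ through $M'$.
A piece contains at most one of the retained segments, so at most two further segments have changed.
\end{proof}

\subsection{Collecting the Colors}

To apply Lemma~\ref{lem:block} repeatedly, we need the ring to keep a large rank.
We arrange this by starting with more segments of large rank than the rerouting steps can destroy.

\begin{proof}[Proof of Theorem~\ref{thm:bramble}]
We use induction on $k$; for $k=0$ the graph is empty.
Let $k\ge1$, fix a linear coloring of $G$ with colors $1,\dots,k$, and suppose that $\ord(\B)>5000k^3$.
Put $s=500k^2$, and call a segment \emph{heavy} if its rank is at least $s$.

Take the path $P$ from Lemma~\ref{lem:path}.
Mark its first vertex, and then move along $P$ until the subpath traversed after the mark first reaches rank $s$.
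Mark the next vertex and repeat.
By (R1), a mark and the subpath following it together have rank at most $s+1$.
Since $r(P)>5000k^3\ge 8k(s+1)$, we can complete $8k$ such rounds.
Joining the ends of $P$ gives a marked ring with $8k$ marks and $8k$ heavy segments.

We now perform $2k$ steps, two for each color.
A step for color $c$ adds a new mark of color $c$ and loses at most four heavy segments.
Before any step, the current marked ring $(C,M)$ thus has fewer than $10k$ marks and still has a heavy segment.
Let $Z$ be given by Lemma~\ref{lem:reroute}.
Then
\[
|Z|+2\le 5|M|^2\le s\le r(C),
\]
so Lemma~\ref{lem:block} applies with $S=V(C)$.
The resulting block $D$ has a bramble of order greater than
\[
5000k^3-500k^2\ge 5000(k-1)^3 .
\]
By the induction hypothesis, all $k$ colors occur in $D$.
Choose $v\in D$ of color $c$.
It is not yet a mark, because $\beta(Z)\cap M=\emptyset$.
It lies on $C$ or on an ear of $C$ contained in $\beta(Z)$, so Lemma~\ref{lem:reroute} adds it as a mark and completes the step.

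After the last step, every color occurs at least twice on the ring.
A path of $G$ with the same vertex set has no center, which contradicts the linearity of the coloring.
\end{proof}

\section{Conclusion}

We have shown by elementary means that $\chicen(G)=O(\chilin(G)^4)$ for all graphs $G$.
By the duality between brambles and treewidth~\cite{st}, Theorem~\ref{thm:bramble} also bounds the treewidth by $O(\chilin(G)^3)$.
We have not optimized the constants.
In view of the construction in~\cite{hm}, the best possible exponent for treedepth lies between $2$ and $4$.
In our proof, one factor of $k$ comes from the number of deletion rounds, one from the number of colors to be collected, and two from the size of $Z$ in Lemma~\ref{lem:reroute}.
It would be interesting to know which of these can be saved, and whether the argument can be turned into an efficient algorithm that converts a linear coloring into a centered one.

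\end{document}
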